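\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathop{\mathbb{E}}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{smith}{Theorem (Smith)}
\numberwithin{equation}{section}

\begin{document}

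\title{Goldfeld's conjecture in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ with no rational point of order $2$, or with full rational $2$-torsion and no rational cyclic $4$-isogeny. We prove that the $2^\infty$-Selmer groups of the quadratic twists of $E$ have their predicted distribution in every interval $(X,X+h]$ of length $h=X^{1-o(1)}$. Together with the recent $2$-converse theorem, this gives Goldfeld's conjecture, and the $2$-part of the Birch and Swinnerton-Dyer formula for almost all twists, in every such interval. Up to an arbitrarily small error, the same holds for intervals of length $X^{1-\delta}$ and for the twists by $\lfloor l^{c}\rfloor$ with $c$ close to $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E$ over $\Q$, of conductor $C$. For a non-zero integer $n$, let $E^{(n)}$ be the quadratic twist of $E$ by $n$, and put
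$$
\Sel(n)=\Sel_{2^\infty}(E^{(n)}/\Q).
$$
Goldfeld's conjecture \cite{Go}, in its density form, predicts that $L(E^{(n)},s)$ is non-zero at $s=1$ for half of all $n$, and has a simple zero there for the other half.

When $E[2](\Q)=0$, let $F$ be the cubic field generated by a point of order $2$. Under a hypothesis on the $2$-adic valuation of $L(E,1)$, Zhai \cite{Zh} showed that twisting by products of primes inert in $F$ never produces a zero at $s=1$. Those twists have density zero. The whole family has since been treated by $2$-adic methods. Smith \cite{Sm1,Sm2,Sm3} proved that $\Sel(n)$ has corank $0$ for half of all $n$ and corank $1$ for the other half. The preprints \cite{OA1,OA2} of OpenAI supply the passage to $L$-series, in the following form.

\medskip
\noindent\textbf{The $2$-converse theorem.} \emph{If the $2^\infty$-Selmer group of an elliptic curve over $\Q$ has corank $\rho\le1$, then the analytic and Mordell--Weil ranks of the curve equal $\rho$, its Tate--Shafarevich group is finite, and the $2$-part of the Birch and Swinnerton-Dyer formula holds.}
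\medskip

\noindent
Burungale and Tian \cite{BT} have given a self-contained proof of the non-vanishing when $\rho=0$ and the $2$-division field is abelian.

These results average over all $|n|\le X$, and Smith's error terms save much less than a power of $\log X$. They therefore say nothing about a given interval of length $X/\log X$. In this paper we show that the same laws hold in every interval of length $X^{1-o(1)}$.

We first recall the distribution in question, which is that of Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR}. Let $P(j\mid n)$ be the probability that a random alternating $n\times n$ matrix over $\F_2$ has a kernel of dimension $j$, and put $P(j\mid\infty)=\frac12\lim_{n}P(j\mid 2n+j)$. For a cofinitely generated $\Z_2$-module $S$, let $r_k$ be the number of cyclic factors of order $2^k$ in $S[2^k]$, and define
$$
\pi(S)=P(r_1\mid\infty)\prod_{k\ge2}P(r_k\mid r_{k-1}).
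$$
This is a probability measure on the countable set of isomorphism classes of such modules. It gives mass $1/2$ to each of the coranks $0$ and $1$. We shall use \cite[Theorem 1.5]{Sm1}, in qualitative form only.

\begin{smith}
Suppose that $E[2](\Q)=0$, or that $E[2]\subset E(\Q)$ and $E$ has no cyclic $4$-isogeny over $\Q$. Then for each $S$, the proportion of integers $0<|n|\le X$ with $\Sel(n)\cong S$ tends to $\pi(S)$.
\end{smith}

Our first two theorems concern curves without rational $2$-torsion.

\begin{thm}\label{thmA}
Assume that $E[2](\Q)=0$. For every $\varepsilon>0$ there exist $\delta>0$ and $X_0$ with the following property. If $X\ge X_0$ and $X^{1-\delta}\le h\le X$, then
$$
\left|\frac{\#\{n\in\Z:\ X<|n|\le X+h,\ \Sel(n)\in\CA\}}{2h}-\pi(\CA)\right|\le\varepsilon
$$
for every set $\CA$ of isomorphism classes.
\end{thm}

\begin{thm}\label{thmL}
Assume that $E[2](\Q)=0$. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $X$ and all $X^{1-\delta}\le h\le X$, the integers $X<|n|\le X+h$ include
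\begin{enumerate}
\item at least $(1-\varepsilon)h$ for which $L(E^{(n)},1)\ne0$ and $E^{(n)}(\Q)$ is finite, and
\item at least $(1-\varepsilon)h$ for which $L(E^{(n)},s)$ has a simple zero at $s=1$ and $E^{(n)}(\Q)$ has rank one.
\end{enumerate}
For all of these twists, $\Sha(E^{(n)}/\Q)$ is finite and the $2$-part of the Birch and Swinnerton-Dyer formula holds.
\end{thm}

In particular, the two proportions tend to $1/2$ along any sequence of intervals with $h=X^{1-o(1)}$. As an example, take $E=X_0(11)$. There is a $\delta>0$ such that, for every large $X$, at least $49\%$ of the twists with $X<|n|\le X+X^{1-\delta}$ have non-zero central value, and at least $49\%$ have a simple zero. Since $\pi(0)=0.2097\ldots$, at least $20\%$ of them have rank zero and Tate--Shafarevich group of odd order.

For curves with rational $2$-torsion there are no inert primes, and a different descent is needed.

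\begin{thm}\label{thmB}
Theorems \ref{thmA} and \ref{thmL} also hold if $E[2]\subset E(\Q)$ and $E$ has no cyclic $4$-isogeny over $\Q$.
\end{thm}

This applies to $y^2=x^3-x$. Its twist by a square-free $n>0$ has root number $-1$ exactly when $n\equiv5,6,7\bmod 8$, so we obtain the following.

\begin{cor}\label{corcong}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $X$ and all $X^{1-\delta}\le h\le X$, the following holds with at most $\varepsilon h$ exceptions: a square-free integer $n\in(X,X+h]$ is a congruent number if and only if $n\equiv5,6,7\bmod8$.
\end{cor}

In Section \ref{secPS} we apply the same descent to a thin family of another kind.

\begin{thm}\label{thmPS}
Let $E$ be as in Theorem \ref{thmA} or Theorem \ref{thmB}, and let $\varepsilon>0$. There is $c_0>1$ such that, for each $1<c<c_0$, all large $N$, and every $\CA$, the proportion of the integers $n=\pm\lfloor l^c\rfloor$, $1\le l\le N$, with $\Sel(n)\in\CA$ is within $\varepsilon$ of $\pi(\CA)$. Hence each of the analytic ranks $0$ and $1$ occurs for a proportion at least $\frac12-\varepsilon$ of these twists.
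\end{thm}

The assertions about Selmer groups do not depend on \cite{OA1,OA2}. The other assertions follow from them by the $2$-converse theorem. Our results fall short of the expected truth in two respects. The exponents $\delta$ and $c_0$ depend on $\varepsilon$, so we do not obtain density one for any fixed exponent. We also do not treat curves with exactly one rational point of order $2$, or with a cyclic $4$-isogeny.

We do not rework Smith's equidistribution argument in a short interval. Instead we compare two short intervals directly. We construct random cubes of integers
$$
n_x=m\,q_{1,x_1}\cdots q_{K,x_K},\qquad x\in\{0,1\}^K,
$$
in which all the ratios $q_{i,1}/q_{i,0}$ are very nearly equal. The vertices of a given weight $|x|=\sum x_i$ then sample one short interval, and vertices of different weights sample different intervals. When the Legendre symbols of the primes are matched, $\Sel(n_x)[2^k]$ is governed by polynomials in $x$ whose degree does not depend on $K$. For large $K$, such polynomials cannot distinguish two central weights which differ by a suitable power of $2$. So all short intervals have nearly the same statistics, and Smith's theorem identifies their average.

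Several ingredients have precedents. Finite differences over cubes of twists are central to Smith's method, and the corresponding group ring congruences are used in \cite{KN,OA1,BT}. That inert primes leave the $2$-Selmer group unchanged was observed by Mazur and Rubin \cite{MR}, and is used in \cite{Zh}. Our descent for full $2$-torsion follows the use of the free differential calculus in arithmetic topology \cite{Mo}. The estimate \eqref{VW} is the argument of Viola and Wigderson \cite{VW} for a correlation bound of Bourgain \cite{Bou} in circuit complexity. Reaching short intervals through the prime factors of a typical integer is in the spirit of Matom\"aki and Radziwi\l\l\ \cite{MaRa}.

\section{Polynomials on the cube}

We write $e(\theta)=e^{2\pi i\theta}$, and $\Av$ for an average. Let $\Omega$ be a subset of a product of $K$ finite sets. A function $\Omega\to\Z/2^k\Z$ has \emph{order at most $D$} if it is a sum of functions each of which depends on at most $D$ coordinates. The order of a product is at most the sum of the orders. On $\{0,1\}^K$, these are the polynomials of degree at most $D$.

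\begin{lem}\label{slice}
Let $k,D\ge1$ and $t=2^{D+k-1}$. Let $K\ge t^2$ be even, and put $j=(K-t)/2$. If $P:\{0,1\}^K\to\Z/2^k\Z$ has order at most $D$, then
$$
\Bigl|\Av_{|x|=j}e\bigl(P(x)/2^k\bigr)-\Av_{|x|=j+t}e\bigl(P(x)/2^k\bigr)\Bigr|\ll\frac{t^2}{\sqrt K},
$$
with an absolute implied constant.
\end{lem}

\begin{proof}
Identify $\{0,1\}^K$ with $\F_2^K$, and put $\ell=D+k$ and $\Delta_yf(x)=f(x+y)-f(x)$. The operator $\Delta_y$ multiplies a character of $\F_2^K$ by $0$ or $-2$. Since
$$
\prod_{i\in I}x_i=2^{-|I|}\prod_{i\in I}\bigl(1-(-1)^{x_i}\bigr),
$$
every $\ell$-fold difference of $P$ vanishes modulo $2^k$.

For a real function $f$, applying the Cauchy--Schwarz inequality $\ell$ times gives
$$
\bigl|\Av_xe(f(x))\bigr|^{2^\ell}\le\Av_{x,y_1,\dots,y_\ell}e\bigl(\Delta_{y_1}\cdots\Delta_{y_\ell}f(x)\bigr).
$$
We apply this to $\Phi(\theta)=\Av_xe(P(x)/2^k+\theta|x|)$. The term $P$ disappears, and the right side factors over the $K$ coordinates. The $\ell$-fold difference of $x_i$ is zero unless every $y_a$ has $i$-th coordinate $1$, and in that case it is $(-2)^{\ell-1}(-1)^{x_i}$. So each coordinate contributes the factor
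$$
1-2^{-\ell}+2^{-\ell}\cos(2\pi t\theta)=1-t^{-1}\sin^2(\pi t\theta).
$$
Therefore
\begin{equation}\label{VW}
|\Phi(\theta)|\le\exp\Bigl(-\frac{K\sin^2(\pi t\theta)}{2t^2}\Bigr).
\end{equation}

Put $a_i=2^{-K}\sum_{|x|=i}e(P(x)/2^k)=\int_0^1\Phi(\theta)e(-i\theta)\,d\theta$. Then
$$
|a_j-a_{j+t}|\le\int_0^12|\sin(\pi t\theta)|\,|\Phi(\theta)|\,d\theta
\le4\pi\int_0^{1/2}\theta\exp\Bigl(-\frac{2K\theta^2}{t^2}\Bigr)d\theta\le\frac{\pi t^2}{K}.
$$
Finally, $\binom Kj=\binom K{j+t}\gg2^K/\sqrt K$, because $t\le\sqrt K$.
\end{proof}

\section{\texorpdfstring{$2^\infty$}{2-power}-Selmer groups}

We say that we are in \emph{case A} if $E[2](\Q)=0$, and in \emph{case B} if $E[2]\subset E(\Q)$. A prime $q\nmid2C$ is \emph{admissible} if it is inert in $F$ in case A, and if $q\equiv1\bmod8C$ in case B.

Let $m$ be a non-zero integer, and let $\CD(m)$ be the set of square-free divisors of $2Cm$, of both signs. It is a group under multiplication modulo squares. Let $\CQ_1,\dots,\CQ_K$ be disjoint finite sets of admissible primes not dividing $m$. For $\bq=(q_1,\dots,q_K)\in\prod\CQ_i$, put $n_\bq=mq_1\cdots q_K$. The \emph{pattern} of $\bq$ is the list of symbols
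$$
\leg{D}{q_i}\quad(D\in\CD(m),\ 1\le i\le K),\qquad\leg{q_i}{q_j}\quad(1\le i<j\le K).
$$
Let $\Omega\subset\prod\CQ_i$ be a non-empty set of tuples which all have the same pattern. The aim of this section is the following result, in which no bound depends on $K$ or $m$.

\begin{prop}\label{phases}
The integer $r=\dim_{\F_2}\Sel(n_\bq)[2]$ is independent of $\bq\in\Omega$. For every $k\ge1$ and every set $\CA$ of isomorphism classes, the indicator function of $\{\bq\in\Omega:\Sel(n_\bq)[2^k]\in\CA\}$ can be written as a finite sum
$$
\sum_\nu c_\nu\,e\bigl(P_\nu(\bq)/2^k\bigr),\qquad\sum_\nu|c_\nu|\le2^{3k(r+2)^2},
$$
where each $P_\nu:\Omega\to\Z/2^k\Z$ has order at most $(k+1)^2$.
\end{prop}

We may assume that every prime of $\CQ_i$ occurs in some tuple of $\Omega$. Let $\Sigma$ consist of $\infty$ and the primes dividing $2Cm$. Two primes $q,q'\in\CQ_i$ have the same symbols at $-1$, at $2$, and at each odd $p\in\Sigma$. By quadratic reciprocity,
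\begin{equation}\label{square}
qq'\text{ is a square in }\Q_v\text{ for all }v\in\Sigma\text{ and }q,q'\in\CQ_i.
\end{equation}
Fix $\bq^0\in\Omega$. Let $L$ be the field generated by all these $\sqrt{qq'}$, let $G=\Gal(L/\Q)$, and let $\chi_\bq$ be the character of $G$ attached to $\Q(\sqrt{n_\bq n_{\bq^0}})$. Put $W_\bq=E^{(n_\bq)}[2^\infty]$ and $W=W_{\bq^0}$, so that $W_\bq=W\otimes\chi_\bq$.

For $g\in G$ we have $\chi_\bq(g)=\prod_i(1-2\xi_i(q_i))$, where $\xi_i(q)$ is $1$ if $g$ moves $\sqrt{qq_i^0}$ and is $0$ otherwise. Expanding the product shows that, for every $\lambda\in\Z_2[G]$,
\begin{equation}\label{groupring}
\bq\mapsto\chi_\bq(\lambda)\ \text{ is constant modulo $2$, and has order at most $k-1$ modulo $2^k$.}
\end{equation}

We use two standard local facts. At an odd prime, the Selmer condition is that the class is locally trivial. At an odd prime of good reduction, this is equivalent to the class being unramified.

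\begin{lem}\label{matrix}
There are matrices $A(\bq)$, $\bq\in\Omega$, with entries in $\Z_2$, with a common finite number $N$ of columns and a common (possibly infinite) set of rows, such that:
\begin{enumerate}
\item the kernel of $A(\bq)$ on $(\Q_2/\Z_2)^N$ is isomorphic to $\Sel(n_\bq)$ in case A, and to $\Sel(n_\bq)\oplus(\Q_2/\Z_2)^2$ in case B;
\item $A(\bq)$ modulo $2$ is independent of $\bq$;
\item for every $k$, each entry has order at most $k+1$ modulo $2^k$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof in case A]
The $2$-division cubic remains irreducible over $L$, so $H^0(L,W)=0$. Restriction therefore identifies $H^1(\Q,W_\bq)$ with the subgroup of $H^1(L,W)$ on which $G$ acts by $\chi_\bq$.

We claim that a class satisfies the Selmer condition at $v$ if and only if its restriction does so at the places $w$ above $v$. If $v\in\Sigma$, then $v$ splits completely in $L$ by \eqref{square}. If $v\in\bigcup\CQ_i$, then the cubic is irreducible over $\Q_v$, hence over $L_w$. So $H^0(L_w,W)=0$, and local restriction is injective. Every other $v$ is an odd prime of good reduction which is unramified in $L$, so the inertia groups at $v$ and $w$ agree. This proves the claim.

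Let $Y$ be the Pontryagin dual of $\Sel_{2^\infty}(E^{(n_{\bq^0})}/L)$, a finitely generated $\Z_2[G]$-module. By the claim, the dual of $\Sel(n_\bq)$ is $Y\otimes_{\Z_2[G],\chi_\bq}\Z_2$. Take a matrix over $\Z_2[G]$ whose rows are the relations in a presentation of $Y$, and let $A(\bq)$ be its image under $\chi_\bq$. Then (1) holds by duality, and (2) and (3) follow from \eqref{groupring}.
\end{proof}

\begin{proof}[Proof in case B]
Let $S=\Sigma\cup\bigcup\CQ_i$, and let $\CG$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $S$. A basis of $E[2^\infty]$ identifies each $W_\bq$ with $(\Q_2/\Z_2)^2$. Galois acts by matrices congruent to the identity modulo $2$. Hence this action factors through $\CG$, and so does every cocycle representing a Selmer class. Let $Z_\bq$ be the group of these cocycles. The coboundaries form a divisible subgroup isomorphic to $(\Q_2/\Z_2)^2$, so
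$$
Z_\bq\cong\Sel(n_\bq)\oplus(\Q_2/\Z_2)^2.
$$
We now write down linear equations for $Z_\bq$.

For each odd prime $p\in S$, let $\sigma_p$ generate an inertia group of $\CG$ at $p$, and put $d_p=(-1)^{(p-1)/2}p$. Put also $d_{-1}=-1$ and $d_2=2$. The $\sqrt{d_a}$ generate the fixed field of the Frattini subgroup of $\CG$, and $\sigma_p$ moves only $\sqrt{d_p}$. Choose $\sigma_{-1}$ and $\sigma_2$ which move only $\sqrt{-1}$ and $\sqrt2$ respectively. The $\sigma_a$ then generate $\CG$. Let $\fF\to\CG$ be the surjection from the free pro-$2$ group on them.

A continuous cocycle $z:\fF\to W_\bq$ may take arbitrary values on the generators. Its other values are given by the Fox derivatives $\partial g/\partial\sigma_a\in\Z_2[[\fF]]$ (see \cite{Ih}):
\begin{equation}\label{fox}
z(g)=\sum_a\frac{\partial g}{\partial\sigma_a}\,z(\sigma_a).
\end{equation}
An element of $\Z_2[[\fF]]$ acts on $W_\bq$ through the image under $\chi_\bq$ of a fixed matrix in $M_2(\Z_2[G])$. Modulo $2$ it acts through its augmentation. The augmentation of $\partial g/\partial\sigma_a$ is the exponent sum of $\sigma_a$ in $g$. Hence
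\begin{equation}\label{foxmod2}
\text{modulo $2$, }\ \partial g/\partial\sigma_a\ \text{ acts as $1$ if $g$ moves $\sqrt{d_a}$, and as $0$ otherwise.}
\end{equation}

At a prime $q\in\CQ_i$ other than $q_i$, the Selmer condition is $z(\sigma_q)=0$. We impose these conditions at once. The remaining unknowns are the $z(\sigma_a)$ with $a\notin\bigcup\CQ_i$, together with $z_i=z(\sigma_{q_i})$ for $1\le i\le K$. Their coordinates index the $N$ columns. The rows are of three kinds.

(a) The cocycle descends to $\CG$ if and only if $z(g)=0$ for every $g$ in the kernel of $\fF\to\CG$. By \eqref{foxmod2}, these rows vanish modulo $2$.

(b) For $v\in\Sigma$, choose finitely many elements $g\in\fF$ whose images topologically generate a decomposition group at $v$. By \eqref{square}, the local Galois module and its Kummer subgroup do not depend on $\bq$. The condition at $v$ thus says that the tuple of values $z(g)$ lies in a fixed subgroup. By Pontryagin duality, this subgroup is defined by fixed $\Z_2$-linear equations. By \eqref{square} again, whether $g$ moves $\sqrt{q_i}$ does not depend on $q_i\in\CQ_i$. So these rows are constant modulo $2$.

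(c) For each $q\in\CQ_i$, choose $\varphi_q\in\fF$ lifting a Frobenius element which fixes $\sqrt q$ and which, with $\sigma_q$, generates a decomposition group at $q$. Now take $q=q_i$. On $W_\bq$, the element $\sigma_q$ acts as $-1$ and $\varphi_q$ acts as $\epsilon_i\rho_q$. Here $\rho_q$ is the matrix of $\varphi_q$ on $E[2^\infty]$, and $\epsilon_i=\leg{n_\bq/q}{q}$ depends only on the pattern. The class of $z$ is trivial at $q$ if and only if some $y\in W_\bq$ satisfies $z_i=-2y$ and $z(\varphi_q)=(\epsilon_i\rho_q-1)y$. As $W_\bq$ is divisible, this is the equation
$$
z(\varphi_q)+\frac{\epsilon_i\rho_q-1}{2}\,z_i=0.
$$
The field $\Q(E[4])$ is multiquadratic and unramified outside $2C\infty$, so $q$ splits in it and $\rho_q\equiv1\bmod4$. The action of $\varphi_q$ on the square roots attached to our unknowns is determined by the pattern. So, by \eqref{foxmod2}, these rows too are constant modulo $2$.

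This proves (1) and (2). Once at most two coordinates $q_i,q_j$ are fixed, any given entry has the form $\chi_\bq(\lambda)$ with $\lambda\in\Z_2[G]$ fixed. Hence (3) follows from \eqref{groupring}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phases}]
Let $r'$ be the dimension of the kernel of $A(\bq)$ modulo $2$. It is independent of $\bq$, and it equals $r$ in case A and $r+2$ in case B. This gives the first assertion.

The kernel of $A(\bq)$ on $(\Z/2^k\Z)^N$ determines $\Sel(n_\bq)[2^k]$. After a fixed reordering of the rows and columns, we can write
$$
A(\bq)=\begin{pmatrix}V&U\\ V'&U'\end{pmatrix},
$$
with $V$ square of size $N-r'$ and invertible. The kernel is then isomorphic to the kernel $T(\bq)\subset(\Z/2^k\Z)^{r'}$ of $A'=U'-V'V^{-1}U$. With $V_0=V(\bq^0)$, Lemma \ref{matrix}(2) gives
$$
V^{-1}\equiv\sum_{i=0}^{k-1}(1-V_0^{-1}V)^iV_0^{-1}\pmod{2^k}.
$$
So the entries of $A'$ have order at most $(k+1)^2$ modulo $2^k$.

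For a subgroup $T$ of $(\Z/2^k\Z)^{r'}$, let $\Pi_T$ be the finite group of functions on $\Omega$ generated by the coordinates of $A'(\bq)y$, with $y\in T$. By orthogonality of characters, the indicator function of the condition $T\subset T(\bq)$ is
$$
\Av_{P\in\Pi_T}e\bigl(P(\bq)/2^k\bigr).
$$
M\"obius inversion expresses the indicator function of $T=T(\bq)$ in terms of these. There are at most $2^{kr'^2}$ subgroups, and the M\"obius function of their lattice is at most $2^{r'^2}$ in absolute value. Summing over the relevant $T$ proves the proposition.
\end{proof}

\section{Primes in short intervals and the proof of the main results}\label{secmain}

From now on, $E$ is as in Smith's theorem. Put $H=\Q(E[2])$ in case A and $H=\Q(\zeta_{8C})$ in case B, and let $d_H=[H:\Q]\ge3$. Admissibility is a Chebotarev condition in $H$. Let $\kappa>0$ be its density. We need three analytic results.

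\smallskip
(i) \emph{Balog--Ono} \cite[Theorem 1]{BO}. For a fixed Galois extension of $\Q$ of degree $d\ge3$ and a fixed $\theta>1-1/d$, the Chebotarev asymptotic holds for the primes in $(Y,Y+y]$, uniformly for $Y^\theta\le y\le Y$.

\smallskip
(ii) \emph{Bombieri--Davenport} \cite[Th\'eor\`eme 8]{Bom}. If $(a_q)$ is supported on primes $q>Q$ in an interval of length $y$, then
$$
\sum_{f\le Q}\log\frac Qf\sum_{\substack{\chi\bmod f\\ \text{primitive}}}\Bigl|\sum_qa_q\chi(q)\Bigr|^2\ll(y+Q^2)\sum_q|a_q|^2.
$$

(iii) \emph{Heath-Brown} \cite[Theorem 1]{HB}, combined with quadratic reciprocity. If $(a_q)$ is supported on odd primes $q\le Y$, then for every $\theta>0$,
$$
\sum_{\substack{|D|\le Z\\ D\text{ square-free}}}\Bigl|\sum_qa_q\leg Dq\Bigr|^2\ll_\theta(YZ)^\theta(Y+Z)\sum_q|a_q|^2.
$$

We now fix the parameters. Let $0<\varepsilon<1/10$. Choose $k$ and $R$ so that
\begin{equation}\label{kR}
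\pi(r_k\ge2)\le\varepsilon,\qquad\pi(r_1>R)\le\varepsilon.
\end{equation}
Let $t$ be the integer of Lemma \ref{slice} for $D=(k+1)^2$. Choose an even $K\ge t^2$ with
\begin{equation}\label{Kchoice}
2^{3k(R+2)^2}\,t^2/\sqrt K\le\varepsilon,
\end{equation}
and put $j=(K-t)/2$. Choose an integer $M$ with $\kappa\log M\ge K/\varepsilon^2$, and put
\begin{equation}\label{eta}
\eta=\frac1{10K(2M)^K},\qquad A_i=(2M)^{i-1}\eta\log X\quad(1\le i\le K).
\end{equation}
Finally, put
$$
\delta_0=\frac{\eta}{20d_H},\qquad\tau=X^{-\delta_0},\qquad\sigma=\frac{\varepsilon\tau}K.
$$
The constant in $O(\varepsilon)$ depends only on $E$. The symbol $o(1)$ refers to $X\to\infty$ with $\varepsilon$ fixed, uniformly in all other variables. Distances between probability laws are total variation distances.

For real $u$, let
$$
J(u)=\{n\in\Z:\ e^u<|n|\le e^{u+\tau}\}.
$$
For an integer $b$, let $I(b)$ be the set of admissible primes in $(e^{b\sigma},e^{(b+1)\sigma}]$. We only use $b$ for which $Y=e^{b\sigma}$ satisfies $X^\eta\le Y\le X^{1/10}$. The interval then has length $\gg Y^{1-1/(20d_H)}$, so (i) applies to $H(\sqrt D)$ for every fixed $D$. In particular,
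\begin{equation}\label{binsize}
|I(b)|=(\kappa+o(1))\frac{\sigma Y}{\log Y}=(\kappa+o(1))\frac Yb.
\end{equation}
Put $B_i=\lceil A_i/\sigma\rceil$. Throughout, $b_1,\dots,b_K$ are independent random integers, and $b_i$ takes each value $b\in[B_i,MB_i)$ with probability proportional to $1/b$. A product of one prime from each $I(b_i)$ is at most $X^{1/10}$.

\begin{lem}\label{model}
Let $|u-\log X|\le K$. Given the $b_i$, choose $q_i\in I(b_i)$ and $m\in J(u-\sigma\sum b_i)$ uniformly and independently. Then the law of $mq_1\cdots q_K$ is within $O(\varepsilon)$ of the uniform law on $J(u)$.
\end{lem}

\begin{proof}
Let $\CP_i$ be the union of the $I(b)$ with $B_i\le b<MB_i$, and let $\lambda_i=\sum_{q\in\CP_i}1/q$. By \eqref{binsize}, we have $\lambda_i=\kappa\log M+o(1)$, and $q_i$ takes each value $q\in\CP_i$ with probability $(1+o(1))/(\lambda_iq)$.

The numbers $\sigma\sum b_i$ and $\sum\log q_i$ differ by at most $K\sigma=\varepsilon\tau$. At a cost of $O(\varepsilon)$, we may therefore take $m$ uniform in $J(u-\sum\log q_i)$. Each $n\in J(u)$ then occurs with probability $(1+o(1))w(n)/|J(u)|$, where
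\begin{equation}\label{weight}
w(n)=\prod_{i=1}^K\frac{\#\{q\in\CP_i:\ q\mid n\}}{\lambda_i}.
\end{equation}
For $Q\le X^{1/5}$, the multiples of $Q$ form a proportion $(1+o(1))/Q$ of $J(u)$. So $w$ has mean $1+o(1)$ on $J(u)$, and $w^2$ has mean at most $\prod(1+1/\lambda_i)+o(1)$. By the choice of $M$, the mean of $(w-1)^2$ is $O(\varepsilon^2)$. Hence the mean of $|w-1|$ is $O(\varepsilon)$.
\end{proof}

A prime $q\nmid2Cm$ defines a character $D\mapsto\leg Dq$ of $\CD(m)$, which we call its \emph{class}. Let $p_{m,b}$ be the law of the class of a uniformly chosen prime of $I(b)$ not dividing $m$.

\begin{lem}\label{classes}
Let $X^{4/5}\le e^v\le X$. For any two of our indices $b,b'$, the average over $m\in J(v)$ of the distance between $p_{m,b}$ and $p_{m,b'}$ is $o(1)$.
\end{lem}

\begin{proof}
Put $\gamma_b(D)=\Av_{q\in I(b)}\leg Dq$. The Fourier coefficient of $p_{m,b}$ at $D$ is $\gamma_b(D)+O(\log X/|I(b)|)$, and $|\CD(m)|=X^{o(1)}$. By the Cauchy--Schwarz inequality and Parseval's identity, it suffices to show that
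$$
\Av_{m\in J(v)}\sum_{D\in\CD(m)}|\gamma_b(D)-\gamma_{b'}(D)|^2=o(1).
$$
The proportion of $m\in J(v)$ with $D\in\CD(m)$ is $\ll1/|D|$ when $|D|\le X^{1/2}$, and is always $\ll1/(\tau|D|)$.

Fix $D_0$. For $|D|\le D_0$, both $\gamma_b(D)$ and $\gamma_{b'}(D)$ tend to the same limit, by (i). For $|D|>D_0$ we estimate the contributions of $|\gamma_b(D)|^2$ and $|\gamma_{b'}(D)|^2$ separately. Let $Y=e^{b\sigma}$. By (ii) with $Q=Y^{1/3}$, and by \eqref{binsize},
$$
\sum_{|D|\le Y^{1/4}}|\gamma_b(D)|^2\ll\frac{\sigma Y}{|I(b)|\log Y}\ll1.
$$
So the range $D_0<|D|\le Y^{1/4}$ contributes $O(1/D_0)$. By (iii), a dyadic range $Z<|D|\le2Z$ with $Y^{1/4}\le Z\ll X$ contributes at most
$$
X^{o(1)}\frac{Y+Z}{\tau Z\,|I(b)|}\le X^{2\delta_0+o(1)}Y^{-1/4}\le X^{-\eta/8}.
$$
There are $O(\log X)$ such ranges. Letting $D_0\to\infty$ completes the proof.
\end{proof}

We can now construct the random cubes.

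\begin{lem}\label{cube}
Let $0\le u-\log X\le1$, and let $s$ be an integer with $1\le s\le1/(t\sigma)$. There are a random integer $m$ and random admissible primes $q_{i,a}$ $(1\le i\le K,\ a=0,1)$ with the following properties.
\begin{enumerate}
\item With probability $1-o(1)$, the $q_{i,a}$ are distinct and do not divide $m$, and the $2^K$ tuples $(q_{1,x_1},\dots,q_{K,x_K})$ all have the same pattern.
\item For each $x\in\{0,1\}^K$, the law of $n_x=mq_{1,x_1}\cdots q_{K,x_K}$ is within $O(\varepsilon)$ of the uniform law on $J(u+(|x|-j)s\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $b_i$, and then choose $m$ uniformly in $J(u-\sigma\sum b_i-js\sigma)$. We shall take $q_{i,a}\in I(b_i+as)$. These $2K$ sets are disjoint. By Lemma \ref{classes}, outside an event of probability $o(1)$, the laws $p_{m,b_i}$ and $p_{m,b_i+s}$ are within $o(1)$ of each other for every $i$. On the exceptional event we choose the primes arbitrarily. Otherwise we proceed as follows.

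Call a class \emph{large} for $i$ if it has mass at least $X^{-\delta_0}$ under both of these laws. There are only $X^{o(1)}$ classes, so the large classes have total mass $1-o(1)$ under each law. Choose classes $c_i$ independently, according to $p_{m,b_i}$ conditioned on being large. The law of $c_i$ is within $o(1)$ of both $p_{m,b_i}$ and $p_{m,b_i+s}$.

Let $T_{i,a}$ be the set of primes of $I(b_i+as)$ which do not divide $m$ and have class $c_i$. Choose $(q_{i,a})$ uniformly from $\prod T_{i,a}$, conditioned on the event $\mathcal M$ that, for all $i<i'$, the symbol $\leg{q_{i,a}}{q_{i',a'}}$ is independent of $a$ and $a'$. We shall see that $\mathcal M$ is non-empty. Then (1) holds.

Fix $x$. We claim that conditioning on $\mathcal M$ changes the law of $(q_{i,x_i})_i$ by $o(1)$. Let $T,T'$ be two of the sets $T_{i,a}$ with different $i$, whose primes have sizes about $Y$ and $Y'$. Then $|T|\ge YX^{-2\delta_0-o(1)}$, and similarly for $T'$. So (iii) and the Cauchy--Schwarz inequality give
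\begin{equation}\label{bilinear}
\Bigl|\Av_{q\in T,\,q'\in T'}\alpha_q\beta_{q'}\leg q{q'}\Bigr|\le X^{o(1)}\Bigl(\frac{Y+Y'}{|T||T'|}\Bigr)^{1/2}\le X^{2\delta_0-\eta/2+o(1)}=o(1)
\end{equation}
whenever $|\alpha_q|,|\beta_{q'}|\le1$. The indicator function of $\mathcal M$ is
$$
\prod_{i<i'}\ \prod_{(a,a')\ne(x_i,x_{i'})}\frac12\left(1+\leg{q_{i,a}}{q_{i',a'}}\leg{q_{i,x_i}}{q_{i',x_{i'}}}\right).
$$
Expand this product, and multiply by the indicator function of any event $\mathcal E$ depending only on $(q_{i,x_i})_i$. Each non-constant term of the expansion contains, exactly once, a symbol $\leg{q_{i,a}}{q_{i',a'}}$ with $(a,a')\ne(x_i,x_{i'})$. Neither $\mathcal E$ nor any other factor depends on both of these primes. So the term has mean $o(1)$ by \eqref{bilinear}. Hence
$$
\Pr(\mathcal E\cap\mathcal M)=2^{-3\binom K2}\Pr(\mathcal E)+o(1),
$$
which proves the claim and shows that $\mathcal M$ is non-empty.

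Averaging over the $c_i$, we see that up to an error $o(1)$ the primes $q_{i,x_i}$ are independent and uniform in $I(b_i')$, where $b_i'=b_i+x_is$. Moreover, $m$ is uniform in $J(u+(|x|-j)s\sigma-\sigma\sum b_i')$. Since $s/B_i\le1/(\eta\log X)$, the law of $(b_i')$ is within $o(1)$ of the law of $(b_i)$. Now (2) follows from Lemma \ref{model}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmL} and \ref{thmB}]
Let $\mu_u$ be the law of $\Sel(n)[2^k]$ for $n$ uniform in $J(u)$, and let $\pi_k$ be the law of $S[2^k]$ under $\pi$. Let $u$ and $s$ be as in Lemma \ref{cube}, and put $u_s=u+ts\sigma$. In the random cube, each vertex of weight $j$ samples $J(u)$, and each vertex of weight $j+t$ samples $J(u_s)$, up to $O(\varepsilon)$.

With probability $1-o(1)$, Proposition \ref{phases} applies to the cube. Its integer $r$ can be read off at a vertex of weight $j+t$, so $r>R$ has probability at most $\mu_{u_s}(r_1>R)+O(\varepsilon)$. Suppose that $r\le R$, and let $\CA$ be a set of isomorphism classes. Consider the proportions of the vertices of weights $j$ and $j+t$ for which $\Sel(n_x)[2^k]\in\CA$. By Proposition \ref{phases}, Lemma \ref{slice} and \eqref{Kchoice}, they differ by $O(\varepsilon)$. Taking expectations gives
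\begin{equation}\label{compare}
|\mu_u(\CA)-\mu_{u_s}(\CA)|\le\mu_{u_s}(r_1>R)+O(\varepsilon).
\end{equation}

We now average over $1\le s\le1/(t\sigma)$. An integer $n$ with $u+2\tau<\log|n|\le u+1-\tau$ lies in $J(u_s)$ for $\tau/(t\sigma)+O(1)$ values of $s$, and $\tau/(t\sigma)\ge1/\varepsilon$. So the average of the uniform laws on the $J(u_s)$ is within $O(\varepsilon)$ of the law proportional to $1/|n|$ on $e^u<|n|\le e^{u+1}$. By Smith's theorem and partial summation, the average of the $\mu_{u_s}$ is within $O(\varepsilon)$ of $\pi_k$. By \eqref{kR} and \eqref{compare}, it follows that $\mu_u$ is within $O(\varepsilon)$ of $\pi_k$, for every $u\in[\log X,\log X+1]$.

Next we pass from $\Sel(n)[2^k]$ to $\Sel(n)$. By the Cassels--Tate pairing \cite{Ca}, $\Sel(n)$ has the form $(\Q_2/\Z_2)^\rho\oplus T\oplus T$ with $T$ finite, and $\pi$ is supported on groups of this form. If such a group has $r_k\le1$, then $2^{k-1}T=0$ and $\rho=r_k$, so the group is determined by its $2^k$-torsion. By \eqref{kR}, the law of $\Sel(n)$ on $J(u)$ is therefore within $O(\varepsilon)$ of $\pi$.

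Put $\delta=\delta_0/2$. If $X^{1-\delta}\le h\le X$, then all but $o(h)$ of the integers $X<|n|\le X+h$ can be partitioned into sets $J(u)$ with $0\le u-\log X\le1$. After rescaling $\varepsilon$, this proves the assertion of Theorem \ref{thmA} in both cases. The assertion of Theorem \ref{thmL} follows by taking for $\CA$ the groups of corank $0$, or of corank $1$, and applying the $2$-converse theorem.
\end{proof}

\section{Quadratic twists by Piatetski-Shapiro numbers}\label{secPS}

In this section we prove Theorem \ref{thmPS}. Given $\varepsilon$, choose $k$ as in \eqref{kR}, but now take $K=(k+1)^2+1$. Choose $M$ with $\kappa\log M\ge K/\varepsilon^2$, and define $\eta$ and the $A_i$ by \eqref{eta}. Let $\CP_i$ be the set of admissible primes with $A_i<\log q\le MA_i$, put $\lambda_i=\sum_{q\in\CP_i}1/q$, and define $w$ by \eqref{weight}. Put
$$
J=\{n\in\Z:\ X<|n|\le(1+\varepsilon)X\}.
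$$
The function $w$ is bounded on $J$ in terms of $K$ and $M$. As in Lemma \ref{model}, the mean of $(w-1)^2$ on $J$ is $O(\varepsilon^2)$.

The number $w(n)\prod\lambda_i$ counts the factorizations $n=mq_1\cdots q_K$ with $q_i\in\CP_i$. Define $w_0\le w$ by counting only those in which no $q_i$ divides $m$, and $m$ has at most $(\log X)^{1/3}$ distinct prime factors. The mean of $w-w_0$ on $J$ is $o(1)$. For a set $\CA$ of isomorphism classes, let $w_\CA(n)$ be $w_0(n)$ if $\Sel(n)[2^k]\in\CA$, and $0$ otherwise.

\begin{lem}\label{expsum}
Put $\delta_1=\eta/2^{K+3}$, and fix $\gamma\in[1/2,1)$. If $a$ is one of $1$, $w$, $w^2$, $w_\CA$, then
$$
\sum_{n\in J}a(n)e(g|n|^\gamma)\ll X^{1-\delta_1}\qquad(1\le g\le X^{\delta_1}),
$$
where the implied constant depends only on $E$, $\varepsilon$ and $\gamma$.
\end{lem}

\begin{proof}
The second derivative test \cite[Theorem 2.2]{GK} gives
\begin{equation}\label{vdc}
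\Av_{N<m\le(1+\varepsilon)N}e(\alpha m^\gamma)\ll X^{-1/5}\quad\text{if }N\ge X^{4/5}\text{ and }X^{2/5}\ll|\alpha|N^\gamma\ll X^{11/10}.
\end{equation}
Each of $1$, $w$, $w^2$ has the form $\sum_{Q\mid n}c_Q$, with $Q\le X^{1/5}$ and $\sum|c_Q|/Q\ll1$. So \eqref{vdc} settles these cases.

For $w_\CA$, cut the range of each $q_i$ into intervals $(Y_i,Y_i(1+X^{-\eta/2})]$, and replace the condition $m\prod q_i\in J$ by $X<|m|\prod Y_i\le(1+\varepsilon)X$. This costs $O(X^{1-\eta/2})$. Let $\mathcal B$ be the set of all integer points in one of the resulting boxes. The total number of pairs $(m,\bq)$, over all the boxes, is $X^{1+o(1)}$.

Fix an $m$ occurring in $w_0$. There are $X^{o(1)}$ patterns. The indicator function of the tuples of admissible primes, not dividing $m$, with a given pattern is a product of functions of at most two coordinates. By the usual $2$-descent bound in terms of the number of bad primes, the integer $r$ of Proposition \ref{phases} is $O((\log X)^{1/3})$. Since $K>(k+1)^2$, that proposition bounds the normalized sum over $\mathcal B$ by $X^{o(1)}$ times the largest value of
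$$
\Bigl|\Av_{\bq\in\mathcal B}f_1(\bq)\cdots f_K(\bq)\,e\bigl(g|m|^\gamma(q_1\cdots q_K)^\gamma\bigr)\Bigr|,
$$
where $|f_i|\le1$ and $f_i$ does not depend on $q_i$. After $K$ applications of the Cauchy--Schwarz inequality, the $2^K$-th power of this is at most the non-negative number
$$
\Av_{\bq,\bq'\in\mathcal B}e\Bigl(g|m|^\gamma\prod_i\bigl(q_i^\gamma-{q_i'}^\gamma\bigr)\Bigr).
$$

We now average over all $m$ in its range. The pairs with $|q_i-q_i'|\le Y_iX^{-3\eta/4}$ for some $i$ form a proportion $O(X^{-\eta/4})$. For the other pairs \eqref{vdc} applies, because $K\eta\le1/10$. So the average is $O(X^{-\eta/4})$. By H\"older's inequality, the whole sum is at most $X^{1-\eta/2^{K+2}+o(1)}$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPS}]
Choose $c_0$ so that $\gamma=1/c$ satisfies $1-\gamma<\delta_1/2$ for $1<c<c_0$. For an arc $I\subset\R/\Z$, let $J_I$ be the set of $n\in J$ with $-|n|^\gamma\in I$. By Lemma \ref{expsum} and the Erd\H os--Tur\'an inequality,
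$$
\sum_{n\in J_I}a(n)=|I|\sum_{n\in J}a(n)+O(X^{1-\delta_1}\log X)
$$
for each of the non-negative weights $a$ in that lemma. These include $w_0$, on taking $\CA$ to be the set of all classes. If $|I|\asymp X^{\gamma-1}$, each weight therefore has the same mean on $J_I$ as on $J$, up to $o(1)$.

It follows that the mean of $|w_0-1|\le(w-w_0)+|w-1|$ is $O(\varepsilon)$ on both sets. So the proportions of $J_I$ and of $J$ on which $\Sel(n)[2^k]\in\CA$ differ by $O(\varepsilon)$. By Smith's theorem, both are $\pi_k(\CA)+O(\varepsilon)$.

A positive integer $n$ has the form $\lfloor l^c\rfloor$ exactly when the fractional part of $-n^\gamma$ is less than $(n+1)^\gamma-n^\gamma$. On $J$, this bound is $\gamma X^{\gamma-1}(1+O(\varepsilon))$. So the set of numbers $\pm\lfloor l^c\rfloor$ in $J$ lies between two sets $J_I\subset J_{I'}$ whose sizes have ratio $1+O(\varepsilon)$. The law of $\Sel(n)[2^k]$ on it is thus within $O(\varepsilon)$ of $\pi_k$. We pass from $\Sel(n)[2^k]$ to $\Sel(n)$ as in Section \ref{secmain}, sum over a geometric progression of values of $X$, and rescale $\varepsilon$. The assertion about analytic ranks follows from the $2$-converse theorem.
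\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} A. Balog, K. Ono, \emph{The Chebotarev density theorem in short intervals and some questions of Serre}, J. Number Theory 91 (2001), 356--371.

\bibitem{BKLPR} M. Bhargava, D. Kane, H. Lenstra, B. Poonen, E. Rains, \emph{Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves}, Camb. J. Math. 3 (2015), 275--321.

\bibitem{Bom} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18, 2nd ed., 1987.

\bibitem{Bou} J. Bourgain, \emph{Estimation of certain exponential sums arising in complexity theory}, C. R. Math. Acad. Sci. Paris 340 (2005), 627--631.

\bibitem{BT} A. Burungale, Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem for elliptic curves with abelian two-division field}, arXiv:2611.11566.

\bibitem{Ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. 211 (1962), 95--112.

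\bibitem{Go} D. Goldfeld, \emph{Conjectures on elliptic curves over quadratic fields}, in Number Theory, Carbondale 1979, Lecture Notes in Math. 751, Springer, 1979, 108--118.

\bibitem{GK} S. W. Graham, G. Kolesnik, \emph{Van der Corput's method of exponential sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge University Press, 1991.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{Ih} Y. Ihara, \emph{On Galois representations arising from towers of coverings of $\mathbf P^1\setminus\{0,1,\infty\}$}, Invent. Math. 86 (1986), 427--459.

\bibitem{KN} D. Kriz, A. C. Nordentoft, \emph{Horizontal $p$-adic $L$-functions}, arXiv:2310.20678.

\bibitem{MaRa} K. Matom\"aki, M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem{MR} B. Mazur, K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010), 541--575.

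\bibitem{Mo} M. Morishita, \emph{Knots and primes}, Universitext, Springer, 2012.

\bibitem{OA1} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{The two-primary Birch--Swinnerton-Dyer formula in Selmer corank at most one}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Sm1} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, arXiv:2207.05674.

\bibitem{Sm2} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II}, arXiv:2207.05143.

\bibitem{Sm3} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, arXiv:2503.17619.

\bibitem{VW} E. Viola, A. Wigderson, \emph{Norms, XOR lemmas, and lower bounds for polynomials and protocols}, Theory Comput. 4 (2008), 137--168.

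\bibitem{Zh} S. Zhai, \emph{Non-vanishing theorems for quadratic twists of elliptic curves}, Asian J. Math. 20 (2016), 475--502.

\end{thebibliography}

\end{document}
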